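\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\nc}{\newcommand}
\nc{\QQ}{\mathbb Q}
\nc{\CO}{\mathcal O}
\nc{\CL}{\mathcal L}
\nc{\CC}{\mathcal C}
\nc{\CD}{\mathcal D}
\nc{\fa}{\mathfrak a}
\nc{\fg}{\mathfrak g}
\nc{\fh}{\mathfrak h}
\nc{\fk}{\mathfrak k}
\nc{\fm}{\mathfrak m}
\nc{\dgcu}{\mathtt{dgcu}}
\nc{\dgl}{\mathtt{dglie}}
\nc{\lad}{\mathtt{algd}}
\nc{\ol}{\overline}
\nc{\uhom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{klem}[subsubsection]{Key Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
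\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}

\begin{document}

\title{DG coalgebras with connection and Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
In this paper we extend Hinich's theorem on dg coalgebras from a point to an
arbitrary ringed site of characteristic zero, with Lie algebroids in place of
Lie algebras.

Let $k$ be a field of characteristic zero. Building on Quillen~\cite{Q},
Hinich \cite[3.1, 3.2]{H1} proved that unital (that is, conilpotent
cocommutative) dg coalgebras over $k$ form a simplicial closed model category,
and that the cobar functor $\CL$ identifies its homotopy category with that of
dg Lie algebras.

We replace $k$ by a sheaf $\CO$ of commutative dg $\QQ$-algebras on a site,
together with a dg Lie algebroid $T$ over $\CO$. Our objects are unital
$\CO$-coalgebras with a flat $T$-connection \emph{for which the unit need not
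be horizontal}. They form a category $\dgcu(\CO,T)$. We prove the following.
\begin{itemize}
\item $\dgcu(\CO,T)$ is a right proper simplicial closed model category, with
Hinich's weak equivalences and with explicitly described fibrations
(Theorem~\ref{A}).
\item It is Quillen equivalent to the category of dg Lie algebroids $L\to T$
equipped with a section preserving brackets but not necessarily differentials
(Theorem~\ref{B}).
\item Forgetting the section gives an equivalence with the homotopy theory of
all dg Lie algebroids over $T$ if and only if $T[-1]\to\CL(U(T))$ is a
quasi-isomorphism. This holds for every flat $T$, it can always be arranged by
resolving $T$, and it fails for a four-dimensional $T$ (Theorem~\ref{C}).
\end{itemize}
The first two statements need no flatness, finiteness or boundedness
assumption on $\CO$, on $T$ or on the coalgebras. Hinich's theorem is the case
of a point with $\CO=k$ and $T=0$, see~\ref{field}. On a smooth variety,
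affine or not, we find that dg Lie algebroids are modelled by unital
coalgebras in dg $\CD$-modules, see~\ref{variety}.

\subsection{The role of the connection}
Hinich regards a unital coalgebra as a formal stack concentrated at a point.
Consider instead a formal thickening $S\to Y$ of a smooth variety $S$. The
formal neighbourhoods in $Y$ of the points of $S$ form a family of pointed
formal stacks, hence a unital $\CO_S$-coalgebra. Infinitesimally close points
have the same formal neighbourhood. So the family has a flat connection, and
this connection moves the marked point. For a closed embedding $i$ into a
smooth variety $Y$ the coalgebra is the transfer module $i^*\CD_Y$. This
picture, for which see \cite{Cos} and \cite{GR}, serves only as motivation.

\subsection{Earlier work}
Over a field, Hinich's model structure was extended to other cooperads by
Vallette~\cite{V} and by Drummond-Cole and Hirsh~\cite{DH}, who also suggest
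that a version over commutative rings should exist. It was extended to
non-conilpotent coalgebras by Chuang, Lazarev and Mannan~\cite{CLM}; see also
\cite{MW}. Descriptions of fibrations or fibrant objects by smoothness
conditions appear, over a field, in \cite{Pr} and \cite{V}.

Pridham~\cite{Pr} and Lurie~\cite{Lu} identified dg Lie algebras with formal
moduli problems. Hennion~\cite{He} did so for Lie algebras over an affine
base, and Nuiten~\cite{N2} for Lie algebroids over an affine base. Nuiten
\cite[3.1, 3.2]{N1} also showed that quasi-isomorphisms and surjections make
dg Lie algebroids a semi-model category, but in general not a model category.
The result closest to ours is that of Calaque, Campos and Nuiten~\cite{CCN}.
They work over an affine base and give an equivalence of $\infty$-categories
between Lie algebroids and certain curved Lie algebras over the de Rham
algebra. Related comparisons are made in \cite{CJ} and \cite{Pi}. We know of no
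earlier model category of coalgebras which is dual to Lie algebroids, even in
the affine case.

\subsection{The method}
As in \cite{Q} and \cite{H1}, factorizations of coalgebra maps are pulled back
from Lie algebras, and a Key Lemma controls the pullback. Hinich proves his
lemma using the canonical filtration of a coalgebra. Over $\CO$ this
filtration is not compatible with tensor products. We use instead his lemma
over $\QQ$ to get a universal contracting homotopy, and perturb it.

Several other ideas are borrowed. Combining quasi-isomorphisms with split
surjections comes from the mixed model structures of \cite{Col} and
\cite{BMR}. That Lie algebroids under a suitable fixed object form a model
category was observed, in the affine case, in \cite[Remark 2.5]{N2}. Our
treatment of sheaves is close to \cite{H2} and \cite{CG}. For the tangent sheaf
of a smooth variety, the quasi-isomorphism $T[-1]\to\CL(U(T))$ is due to
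Ramadoss~\cite{Ra}.

The theorems are stated in Section~3 and proved in Sections 4--8. Section~9
contains applications and the four-dimensional example.

\section{Preliminaries}

We fix a small site $S$ and a sheaf $\CO$ of commutative dg $\QQ$-algebras on
it. Complexes are unbounded and differentials have degree $1$. Formulas are
written for homogeneous local sections. LLP and RLP stand for the left and
right lifting properties.

\subsection{Modules}\label{modules}
A \emph{module} is a sheaf of dg $\CO$-modules. Tensor products, symmetric
algebras $\Sym$, free Lie algebras $\Lie$ and homotopies are $\CO$-linear
unless a subscript $\QQ$ says otherwise. We write $\Hom(M,N)$ for the complex
of global $\CO$-linear maps, and $\Mor$ for sets of morphisms. Acyclicity and
quasi-isomorphisms refer to cohomology sheaves.

The word \emph{graded} means that all differentials are ignored. A module is
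\emph{flat} if it is flat as a graded module. An injection or a surjection is
\emph{split} if it splits as a map of graded modules. A \emph{strong
surjection} is a split surjection with contractible kernel. We use three
standard facts.
\begin{enumerate}
\item[(a)] A split surjection (injection) is a homotopy equivalence if and
only if its kernel (cokernel) is contractible. It then splits as a map of
complexes.
\item[(b)] A split injection with cokernel $P$ has the LLP with respect to a
split surjection with kernel $R$ whenever $\Hom(P,R)$ is acyclic.
\item[(c)] The homogeneous components of $\Sym(M)$ and $\Lie(M)$ are natural
direct summands of tensor powers of $M$. In particular these functors preserve
homotopy equivalences.
\end{enumerate}

\subsection{Local modules}\label{local}
For $V\in S$ let $\CO_V$ be the free module on one section over $V$. Let $I$
be the set of embeddings of the modules $\CO_V[n]$ into their cones. A map
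with the RLP with respect to $I$ is a quasi-isomorphism on sections over every
$V$. Retracts of relative $I$-cell complexes are split injections. Injective
quasi-isomorphisms are stable under pushouts and transfinite compositions, and
the class of quasi-isomorphisms is accessible. Hence Smith's theorem
\cite[1.7, 1.15, 1.18]{Be} gives a combinatorial model structure on modules,
with generating cofibrations $I$ and with quasi-isomorphisms as weak
equivalences. Its fibrant objects will be called \emph{local}. If $S$ is a
point, this is the usual projective structure and every module is local.

If $R$ is local and $P$ is cofibrant and acyclic, every map $P[n]\to R$ extends
to the cone, so $\Hom(P,R)$ is acyclic. By \ref{modules}(b) this property
characterizes local modules, and a split surjection is a fibration if and only
if its kernel is local. In particular, local modules are stable under shifts,
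finite sums, retracts and homotopy equivalences.

Tensoring with $\CO_V$ is exact, so tensoring with a cofibrant module preserves
quasi-isomorphisms. Taking a cofibrant resolution of $M$, we deduce that
\begin{equation}\label{kflat}
M\otimes P\ \text{ is acyclic for all $M$, if $P$ is cofibrant and acyclic.}
\end{equation}

\subsection{Unital coalgebras}
Let $X$ be a cocommutative coalgebra in modules, with counit $\epsilon$ and a
closed group-like global section $1$. Put $\ol X=\Ker\epsilon$ and let
$\ol\Delta^{(n)}:\ol X\to\ol X^{\otimes n}$ be the iterates of the reduced
comultiplication $\ol\Delta$. We call $X$ \emph{unital} if every local section
of $\ol X$ is locally killed by some $\ol\Delta^{(n)}$. Morphisms preserve
$1$. The resulting category $\dgcu(\CO)$ is the category of coalgebras over the
accessible comonad $\Sym^{\geq1}$, so it is locally presentable
\cite[A.1]{CR}.

In graded unital coalgebras the product is $\otimes$, and $\Sym(W)$ is cofree
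on $W$. Thus a map of such coalgebras into $Y\otimes\Sym(W)$ is determined by
its projections to $Y$ and to $W$, and so is an $\CO$-linear coderivation
along such a map. The projection to $W$ will be denoted by $\pi$.

\begin{defn}
A map $f:Z\to Y$ of unital coalgebras is \emph{smooth} if $Z$ is isomorphic to
some $Y\otimes\Sym(W)$ as a graded unital coalgebra over $Y$. Then
$W=1\otimes W$ is the module of primitive elements killed by $f$. It is
therefore a subcomplex of $Z$, called the \emph{tangent complex} of $f$.
\end{defn}

\subsection{Quillen functors}
Let $\dgl(\CO)$ be the category of dg Lie $\CO$-algebras. For
$X\in\dgcu(\CO)$ and $\fg\in\dgl(\CO)$, convolution makes $\Hom(X,\fg)$ a dg Lie
algebra. A \emph{twisting cochain} is an element $\tau$ of degree $1$ in it
with $\tau(1)=0$ and $d\tau+\frac12[\tau,\tau]=0$. We give
$\CL(X)=\Lie(\ol X[-1])$ and $\CC(\fg)=\Sym(\fg[1])$ the differentials for
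which the tautological maps $X\to\CL(X)$ and $\CC(\fg)\to\fg$ are twisting
cochains. As in \cite[App.~B]{Q}, both $\Mor(\CL(X),\fg)$ and
$\Mor(X,\CC(\fg))$ are the set of twisting cochains.

\subsection{Lie algebroids}
A (dg) \emph{Lie algebroid} is a module $L$ with a $\QQ$-bilinear dg Lie
bracket and an $\CO$-linear dg Lie map from $L$ to the derivations of $\CO$
(the anchor), such that $[l,al']=l(a)l'+(-1)^{|a||l|}a[l,l']$. Morphisms
preserve the anchors. An $L$-\emph{module} is a left dg module over the
enveloping algebra $U(L)$, see~\cite{Ri}. The $L$-modules form a tensor
category under $\otimes$, with unit $\CO$.

We fix a Lie algebroid $T$ and put $U=U(T)$. The category of Lie algebroids
with a morphism $\rho:L\to T$ is denoted by $\lad(T)$. Its weak equivalences
are the quasi-isomorphisms. The kernel $\fg_L$ of $\rho$ is a Lie algebra in
$L$-modules.

\begin{defn}
An object of $\dgcu(\CO,T)$ is a unital coalgebra with a $T$-module structure
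for which $\Delta$ and $\epsilon$ are $T$-linear. We do not require $T$ to
kill $1$. Morphisms are $T$-linear maps of unital coalgebras.
\end{defn}

\begin{defn}
A \emph{framed algebroid} is an object $L$ of $\lad(T)$ with a section
$s:T\to L$ which is a map of \emph{graded} Lie algebroids. Framed algebroids
and maps preserving $s$ form the category $\dgl(\CO,T)$.
\end{defn}

For $T=0$ we recover $\dgcu(\CO)$ and $\dgl(\CO)$. A map in $\dgcu(\CO,T)$ is
called smooth if it is so in $\dgcu(\CO)$. A map $L\to L'$ of framed algebroids
is called a split surjection, a strong surjection or a homotopy equivalence if
the map of modules $\fg_L\to\fg_{L'}$ is one.

\subsection{Model categories}\label{gkr}
As in \cite[2.3]{H1}, a \emph{simplicial closed model category} is a closed
model category enriched in simplicial sets and satisfying (SM7). This axiom
says that for a cofibration $A\to B$ and a fibration $X\to Y$ the map
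\begin{equation}\label{sm7}
\uhom(B,X)\to\uhom(A,X)\times_{\uhom(A,Y)}\uhom(B,Y)
\end{equation}
is a Kan fibration, acyclic if one of the two maps is. Tensors are not
required.

A model structure on a locally presentable category is \emph{accessible} if
both factorizations are given by accessible functors. Combinatorial structures
are accessible. We use the following result of \cite[Corollary 2.7]{GKR}. Let
$G$ be a right adjoint from a locally presentable category to an accessible
model category. Call $f$ a fibration or a weak equivalence if $G(f)$ is one.
This defines a model structure, provided that every map with the LLP with
respect to all fibrations is a weak equivalence.

We write $\mathcal M_\infty$ for the $\infty$-categorical localization of
$\mathcal M$ at its weak equivalences. Two functors which preserve weak
equivalences, and are mutually inverse up to zigzags of natural weak
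equivalences, induce equivalences of localizations.

\section{Main theorems}

In the following statements $S$, $\CO$ and $T$ are arbitrary, and $\Omega_n$ is
the $\QQ$-algebra of polynomial differential forms on the $n$-simplex.

\begin{thm}\label{A}
The category $\dgcu(\CO,T)$ is a right proper simplicial closed model category.
A map $f$ is a weak equivalence if and only if $\CL(f)$ is a quasi-isomorphism.
It is a fibration if and only if it is smooth with local tangent complex. A
fibration is a weak equivalence if and only if its tangent complex is acyclic.
The $n$-simplices of $\uhom(X,Y)$ are the morphisms
$\Omega_n\otimes_\QQ X\to\Omega_n\otimes_\QQ Y$ in
$\dgcu(\Omega_n\otimes_\QQ\CO,\Omega_n\otimes_\QQ T)$.
\end{thm}

\begin{thm}\label{B}
The category $\dgl(\CO,T)$ is a simplicial closed model category whose weak
equivalences are the quasi-isomorphisms and whose fibrations are the split
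surjections with local kernel. The Quillen functors lift to a Quillen
equivalence
$$\CL_T:\dgcu(\CO,T)\rightleftarrows\dgl(\CO,T):\CC_T,$$
where $\CL_T(X)$ is an extension of $T$ by $\CL(X)$ and $\CC_T(L)=\CC(\fg_L)$.
Both functors preserve weak equivalences, and the unit and counit are weak
equivalences on all objects.
\end{thm}

By Lemma~\ref{monad} below, $U$ is an object of $\dgcu(\CO,T)$. The elements of
$T$ are primitive in it, which gives a map of modules $T[-1]\to\CL(U)$.

\begin{thm}\label{C}
The following conditions are equivalent.
\begin{enumerate}
\item $\CL_T$ induces an equivalence $\dgcu(\CO,T)_\infty\to\lad(T)_\infty$.
\item It induces an equivalence of the homotopy categories.
\item The map $T[-1]\to\CL(U)$ is a quasi-isomorphism.
\end{enumerate}
They hold if $T$ is flat, but not for all $T$. Every $T$ admits a surjective
quasi-isomorphism of Lie algebroids $T'\to T$ with $T'$ flat, and for any such
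map $\dgcu(\CO,T')_\infty\simeq\lad(T)_\infty$.
\end{thm}

\subsection{The functors $\CL_T$ and $\CC_T$}

\begin{lem}\label{monad}
The forgetful functor $\dgcu(\CO,T)\to\dgcu(\CO)$ has the left adjoint
$X\mapsto U\otimes X$. The category $\dgcu(\CO,T)$ is locally presentable. Its
initial object is $U$, and its colimits are computed in $T$-modules under $U$.
\end{lem}
\begin{proof}
On modules, $U\otimes-$ is left adjoint to a tensor functor, so the adjunction
lifts to cocommutative coalgebras. We must check that $Y=U\otimes X$ is unital.
Let $e=\id-1\cdot\epsilon$ be the projection to $\ol Y$, and put
$D_n=e^{\otimes n}\Delta^{(n)}$; this is $\ol\Delta^{(n)}$ on $\ol Y$. For
$t\in T$ we have $et-te=(t1)\epsilon$. Hence $D_{n+1}(ty)$ is the sum of
$tD_{n+1}(y)$ and of terms obtained by inserting $t1$ into $D_n(y)$. So
$D_n(y)=0$ implies $D_{n+1}(ty)=0$. Since $X$ generates $Y$ as a $T$-module,
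$Y$ is unital.

Thus $\dgcu(\CO,T)$ is the category of algebras over the accessible monad
$U\otimes-$ on $\dgcu(\CO)$, and it is locally presentable \cite[2.78]{AR}.
Finally, a colimit of coalgebras under $U$ is computed in $T$-modules under
$U$. It is the sum of the images of $U$ and of the terms of the diagram, so it
is unital if these are.
\end{proof}

\begin{prop}\label{adj}
The adjunction $(\CL,\CC)$ lifts to an adjunction $(\CL_T,\CC_T)$ along the
forgetful functor on coalgebras and the functor $L\mapsto\fg_L$.
\end{prop}
\begin{proof}
Step 1. If the graded algebroid $T$ acts on a module, put
$\delta_t=[d,t]-dt$, where $dt\in T$ is the differential of $t$. These
operators are $\CO$-linear, and they vanish exactly when the module is a
$T$-module.

As a graded algebroid, a framed algebroid is a semidirect product
$\fg\rtimes T$. Put $c(t)=(-1)^{|t|}(d\,s(t)-s(dt))$. Writing out the Leibniz
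rules and $d^2=0$, we see that a framed algebroid amounts to a dg Lie algebra
$\fg$, an action of the graded algebroid $T$ on it by derivations, and an
additive map $c:T\to\fg$ raising degrees by one, such that
\begin{gather}
c(at)=a\,c(t),\qquad c([t,u])=t\,c(u)-(-1)^{|t||u|}u\,c(t),\label{c1}\\
\delta^\fg_t=(-1)^{|t|}\ad c(t),\qquad d\,c(t)=c(dt).\label{c2}
\end{gather}

Step 2. Let the graded algebroid $T$ act by coderivations on a unital coalgebra
$X$, and by derivations on $\fg$. Then it acts by derivations on the sheaf of
convolution algebras, by
$t\cdot\phi=t\circ\phi-(-1)^{|t||\phi|}\phi\circ t$. Suppose that a twisting
cochain $\tau$ and a map $c$ satisfy
\begin{equation}\label{equiv}
t\cdot\tau=c(t)\epsilon .
\end{equation}
Then \eqref{c1} holds. Moreover, $t\cdot d\tau=-[c(t)\epsilon,\tau]$. Computing
$\delta_t(\tau)$ in the convolution algebra, we get
\begin{equation}\label{star}
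\bigl(\delta_t^\fg-(-1)^{|t|}\ad c(t)\bigr)\circ\tau
+(-1)^{|t|}\tau\circ\delta_t^X=\bigl(d\,c(t)-c(dt)\bigr)\epsilon .
\end{equation}

Step 3. Let $X\in\dgcu(\CO,T)$. Since $\ol X$ is a $T$-submodule, the graded
algebroid $T$ acts on $\CL(X)$, and $t\cdot\tau$ vanishes on $\ol X$ for the
tautological $\tau$. So \eqref{equiv} holds with $c(t)=-(-1)^{|t|}\tau(t1)$.
Here $\delta^X_t=0$. Evaluating \eqref{star} at $1$ gives the second equation
of \eqref{c2}. Evaluating it on $\ol X$ gives the first one on generators,
which suffices. This defines $\CL_T(X)$.

Step 4. Let $(\fg,c)$ be a framed algebroid. Let $t$ act on $\CC(\fg)$ by the
operator induced from $\fg$, plus multiplication by the primitive element
which $\tau$ sends to $-(-1)^{|t|}c(t)$. This is a coderivation, it is
$\CO$-linear in $t$, and \eqref{equiv} holds. The failure of this rule to
preserve a bracket $[t,u]$ is an $\CO$-linear coderivation, and $\tau$ kills it
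by \eqref{c1}. So it is zero. In the same way $\delta^X_t=0$ by \eqref{c2} and
\eqref{star}. This defines $\CC_T$.

Step 5. A map $\CL(X)\to\fg$ respects the action and $c$ if and only if its
twisting cochain satisfies \eqref{equiv}. The same condition expresses that
the corresponding map $f:X\to\CC(\fg)$ is $T$-linear, because $tf-ft$ is an
$\CO$-linear coderivation along $f$. This gives the adjunction.
\end{proof}

\section{Models for framed algebroids}

\subsection{Adjoining generators}\label{adjoin}
Framed algebroids are the models of a small limit sketch, so $\dgl(\CO,T)$ is
locally presentable. The functor $L\mapsto\fg_L$ to modules preserves limits
and filtered colimits. Let $F$ be its left adjoint. The coproduct of $L$ and
$F(P)$ is
\begin{equation}\label{free}
L\langle P\rangle=\Lie(U(L)\otimes P)\rtimes L .
\end{equation}
Indeed, a map $L\to L'$ makes $\fg_{L'}$ a Lie algebra in $L$-modules, and
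$\Lie(U(L)\otimes P)$ is the free such algebra on $P$. The same universal
property holds for graded objects.

\begin{lem}\label{attach}
Let $M\to N$ be a split injection with cokernel $P$, and let $M\to\fg_L$ be a
map. The pushout $L\sqcup_{F(M)}F(N)$ is obtained from $L\langle P\rangle$ by
adding to the differential a term which lowers the number of factors $P$ by
one.
\end{lem}
\begin{proof}
A graded splitting $N=M\oplus P$ gives a closed map $P\to M\to\fg_L$ of degree
one. Extend it $L$-linearly to $U(L)\otimes P$, and then to a derivation
$\alpha$ of \eqref{free} which vanishes on $L$. The derivations $[d,\alpha]$
and $\alpha^2$ vanish on $L$ and on $P$, hence everywhere. By the graded
universal property, $(L\langle P\rangle,d+\alpha)$ is the pushout.
\end{proof}

Suppose that $M\to N$ is an acyclic cofibration in the sense of~\ref{local}.
Then $\Lie(U(L)\otimes P)$ is acyclic, by \ref{modules}(c) and \eqref{kflat}.
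Filtering by the number of factors $P$, we see that the map from $L$ to the
pushout is a quasi-isomorphism. Transfinite compositions of such maps are again
quasi-isomorphisms. By Kan's transfer theorem \cite[11.3.2]{Hir}, the category
$\dgl(\CO,T)$ has a combinatorial model structure whose fibrations and weak
equivalences are detected by $L\mapsto\fg_L$. We call it the \emph{auxiliary}
structure.

\subsection{The model structure}\label{path}
Given $f:L\to L'$, let $N$ be the cone of the identity of $\fg_{L'}[-1]$. It is
contractible and has a natural split surjection onto $\fg_{L'}$. We get a
factorization
\begin{equation}\label{fact}
L\longrightarrow L\langle N\rangle\longrightarrow L'
\end{equation}
of $f$. The second map is a split surjection. The first is a homotopy
equivalence by \eqref{free} and \ref{modules}(c). It has the LLP with respect
to all split surjections by \ref{modules}(b).

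\begin{prop}\label{lie-model}
The weak equivalences and fibrations of Theorem~\ref{B} define an accessible
model structure on $\dgl(\CO,T)$.
\end{prop}
\begin{proof}
By~\ref{local}, the fibrations are the auxiliary fibrations which are split
surjections. Define cofibrations by the LLP with respect to acyclic fibrations.
Apply either auxiliary factorization to the second map of \eqref{fact}. The
right factor is again a split surjection, hence a fibration. Thus $f$ factors
as a cofibration followed by an acyclic fibration. It also factors as $pj$,
where $p$ is a fibration and $j$ is a weak equivalence with the LLP with
respect to all fibrations. Both factorizations are accessible. If $f$ is an
acyclic cofibration, then $p$ is acyclic, so $f$ is a retract of $j$. This
gives the remaining lifting axiom.
\end{proof}

From now on we use only this structure. Strong surjections are acyclic
fibrations in it.

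\begin{lem}\label{recognize}
Let $i:L\to L'$ have the LLP with respect to all strong surjections. Suppose
that $wi$ is a cofibration for some strong surjection $w:L'\to L''$. Then $i$
is a cofibration.
\end{lem}
\begin{proof}
Lifting $wi$ against $w$ gives a section $\sigma$ of $w$ with $\sigma wi=i$.
It is a homotopy equivalence. Factor it as in \eqref{fact}, with second map
$r:L''\langle N\rangle\to L'$. Then $r$ is a split surjection and a homotopy
equivalence, so it is strong. Now $i$ is the composite of the cofibration
$L\to L''\to L''\langle N\rangle$ with $r$, and it lifts against $r$. So it is
a retract of this cofibration.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}

The axiom (SM7) is left to Section~\ref{simplicial}.

\subsection{Smooth maps}

\begin{lem}\label{basechange}
A base change of a smooth map in $\dgcu(\CO)$ is smooth, with the same tangent
complex. Its formation commutes with $\Omega_n\otimes_\QQ-$.
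\end{lem}
\begin{proof}
Let $Z=Y\otimes\Sym(W)$ as a graded coalgebra, and let $Y'\to Y$ be a map. The
graded fibre product is $Y'\otimes\Sym(W)$. Its map to $Y'\otimes Z$ is split
by the counit of $Y$. The image is the cotensor product, that is, the equalizer
of the two chain maps $Y'\otimes Z\rightrightarrows Y'\otimes Y\otimes Z$. So
the graded fibre product is a dg subcoalgebra of $Y'\otimes Z$, and is the
fibre product in $\dgcu(\CO)$. Both assertions follow.
\end{proof}

The next two lemmas are proved in Section~\ref{keyproof}.

\begin{klem}\label{key}
Let $f:Z\to Y$ be smooth with tangent complex $W$. Then $\CL(f)$ is a split
surjection, and $W[-1]\to\Ker\CL(f)$ is a split injection with contractible
cokernel.
\end{klem}

\begin{lem}\label{retract}
Let $Z'\to Y$ be a smooth map in $\dgcu(\CO)$, with tangent complex $W'$.
\begin{enumerate}
\item Every retract of $Z'$ over $Y$ is smooth over $Y$.
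\item Let $Z\to Y$ be smooth with tangent complex $W$. Let $j:Z\to Z'$ be a map
over $Y$ such that $W\to W'$ is a split injection with contractible cokernel.
Then $j$ has a left inverse over $Y$.
\end{enumerate}
\end{lem}

If $p$ is a split surjection in $\dgl(\CO)$ with kernel $\fa$, then $\CC(p)$ is
smooth with tangent complex $\fa[1]$.

\begin{cor}\label{keycor}
Let $p:\fg\to\CL(Y)$ be a split surjection and put
$Z=Y\times_{\CC\CL(Y)}\CC(\fg)$. The natural map $w:\CL(Z)\to\fg$ is a strong
surjection. In particular, the counit $\CL\CC(\fg)\to\fg$ is a strong
surjection for every $\fg$.
\end{cor}
\begin{proof}
Let $f:Z\to Y$ be the projection and $\fa=\Ker p$. Then $pw=\CL(f)$, and $w$
restricts to a left inverse of the inclusion $\fa\to\Ker\CL(f)$. So $\Ker w$ is
isomorphic to the cokernel of this inclusion, which is contractible. If
$\sigma$ is a graded section of $\CL(f)$, then $w$ maps
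$\sigma(\CL(Y))\oplus\fa$ isomorphically onto $\fg$. So $w$ is a split
surjection. For the last assertion take $Y=\CO$.
\end{proof}

\subsection{Lifting twisting cochains}

\begin{lem}\label{lift}
If $j:X\to Z$ is a split injection in $\dgcu(\CO)$, then $\CL(j)$ has the LLP
with respect to every strong surjection $\fg\to\fh$.
\end{lem}
\begin{proof}
Let $\fa$ be the kernel and $h$ a contraction of $\fa$. We are given compatible
twisting cochains $X\to\fg$ and $Z\to\fh$. Using the splittings, choose
$\tau_1\in\Hom(\ol Z,\fg)$ of degree one which extends the first and lifts the
second.

Let $J_n$ consist of the maps $\ol Z\to\fa$ which vanish on $\ol X$ and have
the form $\phi\circ\ol\Delta^{(n)}$ with $\phi\in\Hom(\ol Z^{\otimes n},\fa)$.
Then $hJ_n\subset J_n$ and $[\Hom(\ol Z,\fg),J_n]\subset J_{n+1}$. Put
$$R_n=d\tau_n+\tfrac12[\tau_n,\tau_n],\qquad \tau_{n+1}=\tau_n-hR_n .$$
We have $R_1\in J_1$. If $R_n\in J_n$, the Bianchi identity
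$dR_n=-[\tau_n,R_n]$ gives
$$R_{n+1}=-h[\tau_n,R_n]-[\tau_n,hR_n]+\tfrac12[hR_n,hR_n]\in J_{n+1}.$$
Since $Z$ is unital, the sequence $\tau_n$ is locally eventually constant on
each section. Let $\tau$ be its limit. Locally, the value of
$d\tau+\frac12[\tau,\tau]$ on a section $z$ involves finitely many values of
$\tau$. So it equals $R_n(z)=0$ for large $n$, and $\tau$ is the required lift.
\end{proof}

\subsection{The case $T=0$}\label{T0}
Call a map $f$ in $\dgcu(\CO)$ a cofibration or a weak equivalence if $\CL(f)$
is one. Define fibrations by the RLP with respect to acyclic cofibrations. The
two-out-of-three and retract axioms are then clear.

A \emph{standard (acyclic) fibration} is a base change of $\CC(p)$, where $p$
is an (acyclic) fibration in $\dgl(\CO)$. By adjunction a standard fibration is
a fibration, and a standard acyclic fibration has the RLP with respect to all
cofibrations. The latter is also a weak equivalence, by \ref{basechange} and
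\ref{key}.

\subsubsection{Factorizations}\label{factor}
Given $f:X\to Y$, factor $\CL(f)$ as a cofibration $i:\CL(X)\to\fg$ followed by
a fibration $p$, one of the two being acyclic. With $Z$ and $w$ as in
Corollary~\ref{keycor}, we get a factorization
$$X\overset{j}{\longrightarrow}Z\overset{q}{\longrightarrow}Y$$
in which $q$ is a standard fibration and $w\CL(j)=i$.

We claim that $j$ is a split injection. Let $N$ be the cone of the identity of
$\ol X[-1]$, regarded as an abelian Lie algebra. The Lie map
$\CL(X)\to\ol X[-1]\to N$ extends to $\fg$, since $N\to0$ is an acyclic
fibration. The graded projection $N\to\ol X[-1]$ now gives a left inverse
$\ol Z[-1]\to\fg\to N\to\ol X[-1]$ of $j$.

By Lemmas \ref{lift} and \ref{recognize}, $j$ is a cofibration. If $i$ is
acyclic, so is $j$. If $p$ is acyclic, $q$ is a standard acyclic fibration.
This gives both factorizations. They are accessible, since $\CL$, $\CC$ and
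fibre products are accessible functors.

By the retract argument, every (acyclic) fibration is a retract, over its
target, of a standard (acyclic) fibration. This gives the remaining lifting
axiom. Hence $\dgcu(\CO)$ is an accessible model category.

\subsubsection{Fibrations}
A standard fibration is smooth with local tangent complex. By
Lemma~\ref{retract}(1), so is every fibration.

Conversely, let $f:Z\to Y$ be smooth with local tangent complex $W$. By the Key
Lemma, $\CL(f)$ is a split surjection whose kernel $\fk$ is homotopy equivalent
to $W[-1]$. So it is a fibration, and
$Z'=Y\times_{\CC\CL(Y)}\CC\CL(Z)\to Y$ is a standard fibration. On tangent
complexes the map $Z\to Z'$ is the inclusion $W\to\fk[1]$. By the Key Lemma and
Lemma~\ref{retract}(2), $Z$ is a retract of $Z'$ over $Y$. So $f$ is a
fibration.

The Key Lemma also shows that $f$ is a weak equivalence if and only if $W$ is
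acyclic. Together with Lemma~\ref{basechange} and the five lemma, it shows that
base change along $f$ preserves weak equivalences. This is right properness.

\subsection{The general case}
We apply~\ref{gkr} to the forgetful functor of Lemma~\ref{monad}. Given
$f:X\to Y$ in $\dgcu(\CO,T)$, factor $\CL_T(f)$ as a weak equivalence
$\CL_T(X)\to L$ followed by a fibration, and put
$$Z=Y\times_{\CC_T\CL_T(Y)}\CC_T(L).$$
The forgetful functor preserves this fibre product. So $Z\to Y$ is a fibration,
and $X\to Z$ is a weak equivalence by Corollary~\ref{keycor}. If $f$ has the
LLP with respect to fibrations, it is a retract of $X\to Z$, hence a weak
equivalence. Thus the model structure of Theorem~\ref{A} exists. It inherits
right properness and the description of acyclic fibrations from~\ref{T0}.

The functor $\CC_T$ preserves fibrations and acyclic fibrations. The functor
$\CL_T$ preserves and reflects weak equivalences, and the counit is a weak
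equivalence by Corollary~\ref{keycor}. It follows that $\CC_T$ preserves weak
equivalences and that the unit is a weak equivalence. So the adjunction is a
Quillen equivalence.

\section{Proof of the Key Lemma}\label{keyproof}

\subsection{Small operators}
Fix a unital coalgebra $Y$ and a graded module $W$. We consider graded modules
of the form
\begin{equation}\label{poly}
\bigoplus_{m,r}\bigl(P(m,r)\otimes_\QQ\ol Y^{\otimes m}\otimes
W^{\otimes r}\bigr)_{\Sigma_m\times\Sigma_r},
\end{equation}
where the $P(m,r)$ are finite-dimensional graded rational representations.
Examples are $Y\otimes\Sym(W)$ and $\CL(Y\otimes\Sym(W))$. By averaging, each
term is a direct summand of a finite sum of shifts of
$\ol Y^{\otimes m}\otimes W^{\otimes r}$. We think of the latter module as
spanned by words in $\ol Y$-letters and $W$-letters. We allow the following
operations on words, all the maps in them being $\CO$-linear:
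\begin{enumerate}
\item[(0)] permute the letters, or apply an endomorphism of $W$ to one letter;
\item[(1)] apply $\ol\Delta$ to a $\ol Y$-letter;
\item[(2)] apply a map $\ol Y\otimes W^{\otimes n}\to W$, $n\geq0$, to some
letters;
\item[(3)] apply a map $W^{\otimes n}\to W$, $n\geq2$, to some letters.
\end{enumerate}
The \emph{order} of a composite is the number of operations of types (1)--(3)
in it.

\begin{lem}\label{nilp}
Every word is locally killed by all composites of sufficiently large order.
\end{lem}
\begin{proof}
Let the word be $y_1\cdots y_mw_1\cdots w_r$. Locally there is an $N$ with
$\ol\Delta^{(N+1)}y_i=0$ for all $i$. Only operations of type (1) create or
change $\ol Y$-letters, so we may perform them first. By coassociativity the
result is zero unless they produce at most $mN$ such letters. So a composite
which does not kill the word has at most $mN$ operations of type (1). It has at
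most $mN$ of type (2), since each of them uses up a $\ol Y$-letter. Each of
these adds at most one $W$-letter, so there are at most $r+mN$ operations of
type (3).
\end{proof}

Call an endomorphism of \eqref{poly} \emph{regular} if on each term it is given
by a rational linear combination of composites, with finitely many of each
order. By the lemma such sums make sense. Call it \emph{small} if only positive
orders occur. Regular operators form a ring in which the small ones form an
ideal. The $n$-th power of a small operator $\alpha$ involves only orders
$\geq n$. So $\alpha$ is locally nilpotent, and $\id+\alpha$ \emph{is
invertible}.

\subsubsection{}\label{dprime}
Let $f:Z=Y\otimes\Sym(W)\to Y$ be smooth, and let
$\mu:Z\otimes\Sym(W)\to Z$ be the multiplication. Write the differential of $Z$
as $d_0+d'$, where $d_0$ is induced by the differentials of $Y$ and of the
tangent complex $W$. Then $d'$ is an $\CO$-linear coderivation with $fd'=0$.
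Hence $d'=\mu(\id\otimes\pi d')\Delta$. The map $\pi d'$ vanishes on $1$ and on
$W$, so its components have types (2) and (3). Thus $d'$ is small.

\subsection{Proof of Lemma~\ref{key}}
Write $\CL(Z)$ in the form \eqref{poly}. The map $\CL(f)$ is the projection to
the terms with $r=0$, and $W[-1]$ is the term $(m,r)=(0,1)$. So both maps are
split. It remains to contract $M=\Ker\CL(f)/W[-1]$, which is the sum of the
other terms.

Let $Y_0$ be the module $Y$ with zero reduced comultiplication. Give
$Z_0=Y_0\otimes\Sym(W)$ the differential $d_0$. The graded modules $\CL(Z_0)$
and $\CL(Z)$ are equal. Let $\partial$ be the differential induced on $M$ by
$\CL(Z_0)$. The actual differential of $M$ is $d=\partial+\partial'$, where
every term of $\partial'$ involves $d'$ or $\ol\Delta_Y$. So $\partial'$ is
small.

The differential $\partial$ is the sum of the internal differentials of
$\ol Y$ and $W$ and of equivariant differentials on the representations
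$P(m,r)$. The latter do not depend on $\CO$, $Y$ or $W$. To study them, take
$\CO=\QQ$ on a point, $\ol Y=\QQ^m$ and $W=\QQ^r$. Apply Hinich's Key Lemma and
his result on the counit \cite[5.1.1 and 3.3.2(2)]{H1} to the projection
$\CL(Y_0)\times W[-1]\to\CL(Y_0)$, with $W[-1]$ abelian. They say that
$$\CL(Y_0\otimes\Sym(W))\to\CL(Y_0)\times W[-1]$$
is a quasi-isomorphism. So $(M,\partial)$ is acyclic in this case. Passing to
the multilinear part, we see that every complex $P(m,r)$ occurring in $M$ is
acyclic. It therefore has an equivariant contraction.

In the general case these contractions define a regular operator $h$ on $M$
with $[\partial,h]=\id$. Then $[d,h]=\id+[\partial',h]$ is invertible, since
$[\partial',h]$ is small. A complex with a null-homotopic automorphism is
contractible. \qed

\subsection{Proof of Lemma~\ref{retract}}
We first note an inverse function theorem: \emph{an endomorphism $g$ of the
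graded unital coalgebra $Y\otimes\Sym(W)$ over $Y$ which is the identity on $W$
is invertible}. Indeed, $\psi=\pi g-\pi$ vanishes on $1$ and on $W$, and
$$g=\sum_{n\geq0}\frac1{n!}\,\mu(\id\otimes\psi^{\otimes n})\Delta^{(n+1)}.$$
So $g-\id$ is small.

(1) Let $e$ be an idempotent endomorphism of $Z'=Y\otimes\Sym(W')$ over $Y$,
and let $e_1$ be its restriction to $W'$. Define a graded endomorphism $g$ over
$Y$ by
$$\pi g=e_1\pi e+(\id-e_1)\pi(\id-e).$$
It is the identity on $W'$, hence invertible. Since $\pi ge=e_1\pi g$, it
conjugates $e$ into $\id\otimes\Sym(e_1)$. So the image of $e$ is isomorphic to
$Y\otimes\Sym(e_1W')$ as a graded coalgebra over $Y$.

(2) Write $W'=W\oplus C$ as complexes, with $C$ contractible. Consider the map
of graded coalgebras $Z\otimes\Sym(C)\to Z'$ over $Y$ whose projection to $W'$
is the sum of $\pi j\otimes\epsilon$ and of the projection to $C$. It extends
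$j$, and it is invertible by the inverse function theorem. So we may assume
that $j$ is the inclusion $Y\otimes\Sym(W)\subset Y\otimes\Sym(W\oplus C)$.

Let $h$ be the coderivation of $Z'$ induced by a contraction of $C$ and by zero
on $Y$ and $W$. Then $\xi=[d,h]$ is an $\CO$-linear coderivation which commutes
with $d$, vanishes on $Z$, and is killed by the map to $Y$. In the notation
of~\ref{dprime},
$$\xi=\nu+[d',h],$$
where $\nu$ multiplies a word by the number of its letters from $C$. Let $\nu'$
be zero on $Z=\Ker\nu$ and inverse to $\nu$ on the other eigenspaces. On words
of a given length $\nu'$ is a polynomial in $\nu$, so it is regular. On $Z'/Z$
we have $\nu'\xi=\id+\nu'[d',h]$, and the last term is small. Hence $\xi$ is
invertible on $Z'/Z$, and $Z'=Z\oplus\xi(Z')$. The image of $\xi$ is a dg
coideal, so $Z'\to Z'/\xi(Z')\cong Z$ is the required left inverse. \qed

\section{Simplicial structure}\label{simplicial}

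\subsection{}
Suppose that for each finite simplicial set $K$ and each object $Y$ there is an
object $Y^K$ representing $X\mapsto\Mor(K,\uhom(X,Y))$. By adjunction, (SM7) is
then equivalent to the following condition. For every fibration $X\to Y$ and
every boundary or horn inclusion $K\subset K'$, the map
\begin{equation}\label{corner}
X^{K'}\to X^K\times_{Y^K}Y^{K'}
\end{equation}
is a fibration, acyclic if $X\to Y$ is acyclic or $K$ is a horn.

\subsection{Framed algebroids}
Let $\Omega(K)$ be the algebra of polynomial forms on $K$. The map
$\Omega(K')\to\Omega(K)$ is surjective, and its kernel $\Omega(K',K)$ computes
$H^*(K',K;\QQ)$, see~\cite{BG}.

For $L=(\fg,c)$ put $L^K=(\Omega(K)\otimes_\QQ\fg,1\otimes c)$, and define
$\uhom_n(L',L)=\Mor(L',L^{\Delta^n})$. Since $\Omega(K)$ is a finite limit of
algebras $\Omega_n$, the objects $L^K$ have the required universal property.
For a fibration with kernel $\fa$, the map \eqref{corner} is a split surjection
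with kernel $\Omega(K',K)\otimes_\QQ\fa$. This kernel is homotopy equivalent to
a shift of $\fa$ for a boundary inclusion, and is contractible for a horn. This
proves (SM7) and completes the proof of Theorem~\ref{B}.

\subsection{Coalgebras, $T=0$}
Here we argue as in \cite[7.2]{H1}. We have
$\uhom(X,\CC(\fg))=\uhom(\CL(X),\fg)$, because the $n$-simplices of both sides
are the twisting cochains $X\to\Omega_n\otimes_\QQ\fg$. So (SM7) holds for the
fibrations $\CC(p)$. By Lemma~\ref{basechange}, a base change of $\CC(p)$ gives
a base change of the map \eqref{sm7}. A retract gives a retract. By
\ref{factor}, this covers all fibrations and all acyclic fibrations.

\subsection{Coalgebras, general $T$}
By the description of colimits in Lemma~\ref{monad}, they commute with
$\Omega_n\otimes_\QQ-$. Hence $X\mapsto\Mor(K,\uhom(X,Y))$ takes colimits to
limits. It is representable by an object $Y^K$, as the category is locally
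presentable.

Let $Y^\#$ denote $Y$ without its connection. Lemma~\ref{monad} over
$\Omega_n\otimes_\QQ\CO$ gives $\uhom(U\otimes X,Y)=\uhom(X,Y^\#)$ for
$X\in\dgcu(\CO)$. By the Yoneda lemma, $(Y^K)^\#=(Y^\#)^K$. Fibrations and weak
equivalences are detected by $\#$, so the condition on \eqref{corner} follows
from the case $T=0$. This completes the proof of Theorem~\ref{A}.

\section{Forgetting the frame}

In this section we prove Theorem~\ref{C}.

\subsection{The initial framed algebroid}
The forgetful functor $\dgl(\CO,T)\to\lad(T)$ preserves limits and filtered
colimits, and both categories are locally presentable. Let $L\mapsto L^+$ be
its left adjoint. The initial framed algebroid is $E=0^+=\CL_T(U)$. By the
formula for $c$ in Step~3 of~\ref{adj}, the module $E$ is the cone of
$T[-1]\to\CL(U)$. So condition (3) of the theorem says that $E$ is acyclic.

\begin{lem}\label{UE}
For every $T$, the map $\CO\to U(E)$ is a homotopy equivalence of left
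$\CO$-modules.
\end{lem}
\begin{proof}
A graded $E$-module is a graded $T$-module $M$ with a $T$-linear map
$\ol U[-1]\otimes M\to M$. Hence the free graded $E$-module on one generator is
$$U(E)=\Gamma\otimes U,\qquad
\Gamma=\bigoplus_{n\geq0}(\ol U[-1])^{\otimes n}=U(\CL(U)).$$
Let $\tau:U\to\CL(U)$ be tautological. We claim that the differential of $U(E)$
is given on $u\in U$ by
$$d(u)=d_Uu-(\tau\otimes\id)\Delta u .$$
This is clear for $u\in\CO$. It passes from $u$ to $tu$ because
$d(tu)=(dt)u+(-1)^{|t|}c(t)\otimes u+(-1)^{|t|}t\,d(u)$, while \eqref{equiv}
gives
$$t\bigl((\tau\otimes\id)\Delta u\bigr)=c(t)\otimes u
+(-1)^{|t|}(\tau\otimes\id)\Delta(tu).$$
Now write $U(E)=\CO\oplus\Gamma^+\oplus(\Gamma\otimes\ol U)$, where $\Gamma^+$
is the sum of the terms with $n\geq1$. By the claim, the component
$\Gamma\otimes\ol U\to\Gamma^+$ of $d$ is the isomorphism
$\gamma\otimes u\mapsto\pm\gamma\tau(u)$. So $U(E)$ is the direct sum of $\CO$
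and the cone of an isomorphism.
\end{proof}

\subsection{Semifree algebroids}\label{semifree}
In this subsection $S$ is a point. The free graded algebroid on a graded set
$B\to T$ is the action algebroid $\CO\otimes_\QQ\Lie_\QQ(B)$. Call
$L\in\lad(T)$ \emph{semifree} if its graded algebroid has this form, where $B$
is the union of subsets $\emptyset=B_0\subset B_1\subset\cdots$ and
$d(B_{n+1})$ lies in $L_n=\CO\otimes_\QQ\Lie_\QQ(B_n)$.

\begin{prop}\label{plus}
For every $T$ and every semifree $L$, the map $L\oplus E\to L^+$ is a
quasi-isomorphism.
\end{prop}
\begin{proof}
For $v\in B$ put $v'=v-s\rho(v)\in\fg_{L^+}$. Let $L'$ be framed. To extend a
map $L_n\to L'$ to $L_{n+1}$ is to choose, for each new generator $v$, an
element $v'$ of $\fg_{L'}$ whose differential is the image of the cycle
$dv-d\,s\rho(v)\in\fg_{L_n^+}$. So $L_{n+1}^+$ is obtained from $L_n^+$ by a
pushout as in Lemma~\ref{attach}. Consequently, as a graded framed algebroid,
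$L^+$ is obtained from $E$ by freely adjoining the elements $v'$ to the kernel:
$$L^+=\Lie\bigl(U(E)\otimes_\QQ\QQ B\bigr)\rtimes E .$$

By induction on $n$, give each $v\in B_n$ a positive integer weight greater
than the total weight of every Lie monomial occurring in $dv$. Give $v'$ the
weight of $v$, and give $\CO$ and $E$ weight zero. This defines increasing,
exhaustive, non-negative filtrations on $L$ and $L^+$, compatible with the
brackets. Both $dv$ and $dv'$ have smaller weight than $v$, and $v-v'$ has
weight zero. So the differentials and the map $L\to L^+$ are filtered. The
associated graded of $L\oplus E\to L^+$ is the direct sum of $\id_E$ and the
map
$$\Lie(\CO\otimes_\QQ\QQ B)\to\Lie(U(E)\otimes_\QQ\QQ B),$$
where $\QQ B$ has zero differential. This map is a homotopy equivalence by
Lemma~\ref{UE} and \ref{modules}(c).
\end{proof}

Every $L\in\lad(T)$ has a canonical semifree resolution $QL\to L$. Start with
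$Q_0=0$. Obtain $Q_{n+1}$ from $Q_n$ by adjoining a generator $v\mapsto l$ with
$dv=z$ for each homogeneous pair $(z,l)$, where $z$ is a cycle of $Q_n$ whose
image is $dl$. Let $QL$ be the union. The pairs $(0,l)$ make $QL\to L$
surjective on cycles, and then the other pairs make it surjective, and
injective on cohomology.

\subsection{Equivalence of the three conditions}\label{three}
Let $S$ be arbitrary again. The algebroids $QL$ and $(QL)^+$ are given by
generators and relations which are functorial in the triple $(\CO,T,L)$. So we
can apply both constructions to the sections over each $V\in S$ and sheafify.
We get functors
$$Q:\lad(T)\to\lad(T),\qquad\Phi:\lad(T)\to\dgl(\CO,T).$$
Sheafification is exact and commutes with the construction of $E$. Hence
$QL\to L$ is a surjective quasi-isomorphism, and $QL\oplus E\to\Phi(L)$ is a
quasi-isomorphism.

Assume (3). Then $L\leftarrow QL\to\Phi(L)$ are natural quasi-isomorphisms in
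$\lad(T)$, and so $\Phi$ preserves quasi-isomorphisms. If $L$ is framed, the
map $QL\to L$ extends to a natural map of framed algebroids $\Phi(L)\to L$,
which is again a quasi-isomorphism. So
$\dgl(\CO,T)_\infty\to\lad(T)_\infty$ is an equivalence. With Theorem~\ref{B}
this gives (1).

Clearly (1) implies (2). Assume (2). Since $U$ is initial in the homotopy
category of $\dgcu(\CO,T)$, its image $E$ is initial in that of $\lad(T)$. So
$\id_E$ factors there through the zero algebroid, and $E$ is acyclic.

\subsection{Flat algebroids}
For projective $T$ the next lemma is Rinehart's theorem \cite[3.1]{Ri}. We
include a proof for flat sheaves, by a deformation argument of the kind used
in~\cite{BrG}.

\begin{lem}
If $T$ is flat, the map $\Sym(T)\to\gr U$ is an isomorphism for the filtration
of $U$ by order.
\end{lem}
\begin{proof}
We may ignore the differentials. Multiplying the bracket and the anchor by
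$\hbar$ makes $T[\hbar]$ a Lie algebroid over $\CO[\hbar]$. Let $H$ be its
enveloping algebra, with $T$ and $\hbar$ of weight one. Then
$H/\hbar=\Sym(T)$ and $H/(\hbar-1)=U$. So it suffices to show that the kernel
$N$ of $\hbar$ on $H$ is zero.

Let $R_\bullet=H\otimes\Lambda^\bullet T$ be the standard complex of this
algebroid \cite[\S4]{Ri}. Its zeroth homology is $H/HT=\CO[\hbar]$. Its first
homology vanishes. Indeed, the cokernel $M$ of $R_2\to R_1$ receives the
universal $1$-cocycle. This cocycle defines an $H$-module structure on
$M\oplus\CO[\hbar]$, and acting on $(0,1)$ gives a left inverse of $M\to HT$.

Write superscripts for weights, and suppose $N^{(i)}=0$ for $i<n$. Tensor the
exact sequence $0\to N\to H\overset{\hbar}{\to}H\to\Sym(T)\to0$ with the flat
modules $\Lambda^iT$. We obtain an exact sequence of complexes
$$0\to R^{(n)}_\bullet/N^{(n)}\to R^{(n+1)}_\bullet\to
(\Sym(T)\otimes\Lambda^\bullet T)^{(n+1)}\to0,$$
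where $N^{(n)}$ lies in $R_0$. The Koszul complex on the right is acyclic. So
the first homology of the left term vanishes. This means that $N^{(n)}$ injects
into the zeroth homology $\CO[\hbar]$ of $R_\bullet$. The latter has no
$\hbar$-torsion, so $N^{(n)}=0$.
\end{proof}

The quotients of the filtration of $U$ are thus flat, so passing to the
associated graded commutes with tensor powers. Hence
$\gr\CL(U)=\CL(\Sym(T))$. By the Key Lemma for $\Sym(T)\to\CO$, the map
$T[-1]\to\gr\CL(U)$ is a quasi-isomorphism. This proves (3) for flat $T$.

\subsection{End of the proof}
For any $T$, the resolution $QT$ of~\ref{three} is flat, since as a graded
module it is the tensor product of $\CO$ with a sheaf of $\QQ$-vector spaces.

Let $T'\to T$ be any surjective quasi-isomorphism. The functor
$\lad(T')\to\lad(T)$ has the right adjoint $L\mapsto L\times_TT'$. The counit
is surjective with acyclic kernel. So the counit and the unit are
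quasi-isomorphisms, both functors preserve quasi-isomorphisms, and
$\lad(T')_\infty\simeq\lad(T)_\infty$. This gives the last assertion of
Theorem~\ref{C}. An example in which (3) fails is given in~\ref{example}. \qed

\section{Remarks and applications}

\subsection{The case of a field}\label{field}
Let $S$ be a point, $\CO=k$ a field and $T=0$. All modules are local and all
surjections are split, so $\dgl(k)$ has its usual model structure. Its acyclic
fibrations are the strong surjections. By Lemma~\ref{lift}, injective maps of
coalgebras are cofibrations. The converse follows from the splitting argument
of~\ref{factor}, with $w=\id$. So Theorems \ref{A} and \ref{B} specialize to
Theorems 3.1 and 3.2 of~\cite{H1}. Over a general base the same argument shows
that, for $T=0$, an injection which is not split is not a cofibration.

\subsection{Varieties and manifolds}\label{variety}
Let $S$ be a smooth scheme over a field of characteristic zero, or a real or
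complex manifold. Its tangent sheaf $T_S$ is flat, $U(T_S)=\CD_S$, and
$\lad(T_S)$ is the category of all sheaves of dg Lie algebroids on $S$ which
are linear over the ground field.

\begin{cor}
Unital coalgebras in dg $\CD_S$-modules, with a not necessarily horizontal
unit, form a right proper simplicial closed model category. It presents the
$\infty$-category of sheaves of dg Lie algebroids on $S$ up to
quasi-isomorphism.
\end{cor}

The coalgebra $\CD_S$ corresponds to the zero algebroid, and $\CO_S$ to $T_S$.
A fibrant object has the form $\Sym(W)$ with $W$ local. So it is a sheaf of
$L_\infty$-algebras $W[-1]$ with a flat connection on its Chevalley--Eilenberg
coalgebra.

\subsection{Formal moduli problems}
Let $A$ be a cofibrant non-positively graded commutative dg algebra with
bounded cohomology over a field $k$ of characteristic zero. Nuiten
\cite[Theorem 1.3]{N2} proved that $\lad(\Der_kA)_\infty$ is equivalent to the
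$\infty$-category of formal moduli problems over $A$, that is, of formal
thickenings of $\operatorname{Spec}A$. Combining this with Theorem~\ref{C} we
get the following.

\begin{cor}
Let $T\to\Der_kA$ be a surjective quasi-isomorphism of Lie algebroids with $T$
flat. Then the model category $\dgcu(A,T)$ presents the $\infty$-category of
formal moduli problems over $A$.
\end{cor}

If the graded algebra $A$ is free on finitely many generators, one can take
$T=\Der_kA$. We do not prove a non-affine version of this corollary.

\subsection{Example: the criterion can fail}\label{example}
The following construction was suggested by the example of Kr\"ahmer and
Rovi~\cite{KR}. Let $S$ be a point and $\CO=\QQ\oplus\fm$, where $\fm$ has basis
$x,y,z$ and $\fm^2=0$. Let $\fh$ be the Heisenberg algebra, with basis
$\theta,\eta$ and $\zeta=[\theta,\eta]$. Everything lies in degree zero. Let
$\fh$ act on $\CO$ by $\theta(x)=y$ and $\eta(x)=z$, all other values on basis
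vectors being zero.

In the action algebroid $\CO\otimes_\QQ\fh$, the subspace $\fm\otimes_\QQ\fh$
has zero anchor and is killed by $\fm$. Its bracket with $\fh$ is spanned by
$$y\theta,\quad z\eta,\quad y\zeta,\quad z\zeta,\quad y\eta+x\zeta,\quad
z\theta-x\zeta .$$
So these six elements, together with $x\theta$ and $x\eta$, span an ideal which
does not contain $x\zeta$. Let $T$ be the quotient. It is a Lie algebroid with
$\QQ$-basis $\theta,\eta,\zeta,x\zeta$. In $U(T)$, however,
$$x\zeta=(x\theta)\eta-(x\eta)\theta=0 .$$
Hence $T[-1]\to\CL(U)$ is not injective on cohomology. Theorems \ref{A} and
\ref{B} hold for this $T$, but the three conditions of Theorem~\ref{C} fail.

\begin{thebibliography}{MMMM}

\bibitem[AR]{AR} J.~Ad\'amek, J.~Rosick\'y, Locally presentable and accessible
categories, LMS Lecture Note Series {\bf 189}, 1994.

\bibitem[BMR]{BMR} T.~Barthel, J.~P.~May, E.~Riehl, Six model structures for
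DG-modules over DGAs, arXiv:1310.1159.

\bibitem[Be]{Be} T.~Beke, Sheafifiable homotopy model categories, Math. Proc.
Cambridge Philos. Soc. {\bf 129} (2000), 447--475.

\bibitem[BG]{BG} A.~K.~Bousfield, V.~K.~A.~M.~Gugenheim, On PL de Rham theory
and rational homotopy type, Mem. Amer. Math. Soc. {\bf 179} (1976).

\bibitem[BrG]{BrG} A.~Braverman, D.~Gaitsgory, Poincar\'e--Birkhoff--Witt
theorem for quadratic algebras of Koszul type, J. Algebra {\bf 181} (1996),
315--328.

\bibitem[CCN]{CCN} D.~Calaque, R.~Campos, J.~Nuiten, Lie algebroids are curved
Lie algebras, arXiv:2103.10728.

\bibitem[CJ]{CJ} A.~S.~Cattaneo, S.~Jiang, From $L_\infty$ algebroids to
$L_\infty$ spaces: Part I, arXiv:2606.24837.

\bibitem[CR]{CR} M.~Ching, E.~Riehl, Coalgebraic models for combinatorial model
categories, Homology Homotopy Appl. {\bf 16} (2014), 171--184.

\bibitem[CG]{CG} U.~Choudhury, M.~Gallauer, Homotopy theory of dg sheaves,
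arXiv:1511.02828.

\bibitem[CLM]{CLM} J.~Chuang, A.~Lazarev, W.~Mannan, Cocommutative coalgebras:
homotopy theory and Koszul duality, arXiv:1403.0774.

\bibitem[Col]{Col} M.~Cole, Mixing model structures, Topology Appl. {\bf 153}
(2006), 1016--1032.

\bibitem[Cos]{Cos} K.~Costello, A geometric construction of the Witten genus,
II, arXiv:1112.0816.

\bibitem[DH]{DH} G.~C.~Drummond-Cole, J.~Hirsh, Model structures for
coalgebras, arXiv:1411.5526.

\bibitem[GR]{GR} D.~Gaitsgory, N.~Rozenblyum, A study in derived algebraic
geometry, Vol.~II, Math. Surveys Monogr. {\bf 221}, 2017.

\bibitem[GKR]{GKR} R.~Garner, M.~K\c{e}dziorek, E.~Riehl, Lifting accessible
model structures, J. Topol. {\bf 13} (2020), 59--76; arXiv:1802.09889.

\bibitem[He]{He} B.~Hennion, Tangent Lie algebra of derived Artin stacks,
J. Reine Angew. Math. {\bf 741} (2018), 1--45.

\bibitem[H1]{H1} V.~Hinich, DG coalgebras as formal stacks, J. Pure Appl.
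Algebra {\bf 162} (2001), 209--250; arXiv:math/9812034.

\bibitem[H2]{H2} V.~Hinich, Deformations of sheaves of algebras,
arXiv:math/0310116.

\bibitem[Hir]{Hir} P.~Hirschhorn, Model categories and their localizations,
Math. Surveys Monogr. {\bf 99}, 2003.

\bibitem[KR]{KR} U.~Kr\"ahmer, A.~Rovi, A Lie--Rinehart algebra with no
antipode, arXiv:1308.6770.

\bibitem[Lu]{Lu} J.~Lurie, Derived algebraic geometry X: Formal moduli
problems, preprint, 2011.

\bibitem[MW]{MW} A.~Mallon, Y.~Wang, Global Koszul duality: differential graded
cocommutative coalgebras and curved Lie algebras, arXiv:2603.23111.

\bibitem[N1]{N1} J.~Nuiten, Homotopical algebra for Lie algebroids, Appl.
Categ. Structures {\bf 27} (2019); arXiv:1712.03441.

\bibitem[N2]{N2} J.~Nuiten, Koszul duality for Lie algebroids, Adv. Math.
{\bf 354} (2019); arXiv:1712.03442 (numbering as in the arXiv version).

\bibitem[Pi]{Pi} D.~Pi\v{s}talo, Homotopical algebra of Lie--Rinehart pairs,
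arXiv:2601.02895.

\bibitem[Pr]{Pr} J.~P.~Pridham, Unifying derived deformation theories, Adv.
Math. {\bf 224} (2010), 772--826.

\bibitem[Q]{Q} D.~Quillen, Rational homotopy theory, Ann. of Math. {\bf 90}
(1969), 205--295.

\bibitem[Ra]{Ra} A.~C.~Ramadoss, The big Chern classes and the Chern character,
arXiv:math/0512104.

\bibitem[Ri]{Ri} G.~S.~Rinehart, Differential forms on general commutative
algebras, Trans. Amer. Math. Soc. {\bf 108} (1963), 195--222.

\bibitem[V]{V} B.~Vallette, Homotopy theory of homotopy algebras,
arXiv:1411.5533.

\end{thebibliography}
\end{document}
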